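\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}

\title{\bf Canonical covers of degree 2 with many base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct surfaces of general type whose canonical map has degree 2 onto a canonical surface and whose canonical system has any prescribed even number $b$ of base points. We prove that every such cover with finite base locus satisfies $b\le \frac23p_g+O(1)$ and $6p_g+2b-O(1)\le K^2\le 8p_g-b+o(p_g)$. The examples show that the three inequalities are sharp up to their error terms.
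\end{abstract}

\section{Introduction}
Let $X$ be a minimal complex surface of general type whose canonical map has a surface $\Sigma$ as its image. A. Beauville proved the following dichotomy.

\begin{Theorem}\cite[Theorem 3.1]{Be}
Either $p_g(\Sigma)=0$, or $p_g(\Sigma)=p_g(X)$ and $\Sigma$ is a canonical surface, that is, the image of a birational canonical map.
\end{Theorem}

We call $X$ a \emph{canonical double cover} if the second alternative holds and the canonical map has degree 2. Beauville found the first unbounded sequence of such surfaces. It consists of divisors in the product of an abelian surface with $\PP^1$, and has $K^2=6p_g-14$. C. Ciliberto, R. Pardini and F. Tovena gave five more sequences \cite{CPT1,CPT2}. In all of these $|K_X|$ is free. Nguyen Bin \cite{Bin} then constructed three families with $K^2/p_g\to 8$, one of which has two base points. We know of no unbounded family in the literature with more than two. See \cite{MP} for a survey.

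In this note we determine, up to an additive constant, how many base points there can be. We begin with existence.

\begin{Theorem}\label{exist}
Let $n,m,k$ be integers with $n\ge5$, $3\le m\le 3n$, $m\equiv n \pmod 2$ and $0\le k\le n/2$. There is a canonical double cover $X$ with the following invariants:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$K_X^2$&$p_g(X)$&$q(X)$&$\deg\Sigma$&base scheme of $|K_X|$\\
\hline
$12n+8m-2k-32$&$2n+m-k-3$&$2$&$6n+4m-2k-16$&$2k$ simple points\\
\hline
\end{tabular}
\end{center}
\end{Theorem}

With $b=2k$, these surfaces satisfy
\[
K_X^2=6p_g+2b+2m-14=8p_g-b-8-4(n-b).
\]
For instance, for every $l\ge3$ there is one with $K_X^2=22l$, $p_g=3l+1$ and $b=2l$. The next theorem shows that this is extremal.

\begin{Theorem}\label{bound}
There are constants $c$ and $c_\varepsilon$, for $\varepsilon>0$, with the following property. Let $X$ be a canonical double cover such that the base locus of $|K_X|$ is a finite set of $b$ points. Then $K_X^2\le 8p_g+8$, and
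\begin{enumerate}
\item $b\le\frac23p_g+c$;
\item $K_X^2\ge 6p_g+2b-c$;
\item $K_X^2\le 8p_g-b+c_\varepsilon$ whenever $b\ge\varepsilon p_g$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Consider all canonical double covers with finite base locus.
\begin{enumerate}
\item For $p_g\ge10$, the largest possible number of base points is $\frac23p_g+O(1)$.
\item The convex hull of the set of limits of $(K^2/p_g,\,b/p_g)$, as $p_g\to\infty$, is the triangle with vertices $(6,0)$, $(8,0)$, $(\frac{22}3,\frac23)$. Every point of the quadrilateral with vertices $(6,0)$, $(\frac{36}5,0)$, $(\frac{70}9,\frac29)$, $(\frac{22}3,\frac23)$ is such a limit.
\end{enumerate}
\end{Corollary}

We do not know whether every point of the triangle is a limit, and we do not treat canonical systems with fixed curves.

The construction is a twisted form of Beauville's. As in \cite{CPT2} we divide by a finite group, and as in \cite{Bin} the base points come from elliptic singularities. The new ingredient is a special conic in $|2\Theta|$, which lets us produce many such singularities by base change. For Theorem \ref{bound} we show that many base points force a fibration of bounded genus, and we then count base points fibre by fibre.

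\section{A conic in $|2\Theta|$}
Let $(A,\Theta)$ be a general principally polarized abelian surface, with $\Theta$ symmetric. Let $G\cong\mathbb Z_2^2$ be a maximal isotropic subgroup of $A[2]$, acting by translations. We recall some classical facts (see \cite[Chapter 10]{BL}, \cite{Hu}, \cite{Ve}).

The space $H^0(2\Theta)$ has a basis of even sections $\theta_0,\dots,\theta_3$, on which $G$ acts by its four characters. They embed $A/\pm1$ as a quartic with 16 nodes, and no $\theta_i$ vanishes at a point of $A[2]$. We write the members of $|2\Theta|$ as $\sum z_i\theta_i=0$. The dual surface $\K\subset|2\Theta|$ consists of the curves $\Theta_a+\Theta_{-a}$. The curves outside $\K$ have at worst nodes, and these lie in $A[2]$. Both $\K$ and $A/\pm1$ have an equation
\begin{equation}\label{hudson}
\textstyle\sum z_i^4+a_1(z_0^2z_1^2+z_2^2z_3^2)+a_2(z_0^2z_2^2+z_1^2z_3^2)+a_3(z_0^2z_3^2+z_1^2z_2^2)+a_0z_0z_1z_2z_3=0
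\end{equation}
with $a_1,a_2,a_3$ general. The plane $\Pi=\{\sum\theta_i(0)z_i=0\}$ of curves through $0$ is tangent to $\K$ along a conic.

\begin{Lemma}\label{conic}
The plane $z_0=0$ contains a smooth conic $C=\{\sum c_iz_i^2=0\}$ and a point $P\in C$ with $z_1z_2z_3\ne0$ such that:
\begin{enumerate}
\item $C\cap\K$ is the $G$-orbit of $P$;
\item the curve given by $P$ is $\Theta_a+\Theta_{-a}$, and its only singularity is a tacnode at $0$;
\item near $(0,P)$ the universal curve in $A\times C$ has an equation
\[
y^2=x^4+\lambda(t)x^2+\mu(t),
\]
where $t$ is a coordinate on $C$, the involution $-1$ acts by $(x,y)\mapsto(-x,-y)$, and both $\mu$ and $\lambda^2-4\mu$ vanish to order exactly 2 at $t=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{hudson}), the plane $z_0=0$ cuts on $\K$ a smooth quartic $Q(z_1^2,z_2^2,z_3^2)=0$, and on $\Pi$ a bitangent of this quartic. Let $P=(P_1:P_2:P_3)$ be a point of contact, and put $c_i=\partial_iQ(P_1^2,P_2^2,P_3^2)$. The vector $(c_iP_i)$ is proportional to $(\theta_i(0))$, so no $c_i$ and no $P_i$ is zero. The conic $C$ is the inverse image, under squaring of the coordinates, of a tangent line to the smooth conic $Q=0$. Hence $C$ meets $\K$ only in the four points of $G\cdot P$, each with multiplicity 2. It also meets $\Pi$ at $P$ with multiplicity 2.

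Since $\K$ is smooth at $P$, the curves $\Theta_a$ and $\Theta_{-a}$ are distinct. They pass through $0$ and are exchanged by $-1$, so they are tangent there. As $\Theta^2=2$, this gives (2).

The equivariant versal deformation of the tacnode gives an equation as in (3), with $\lambda,\mu$ defined near $P$ in $|2\Theta|$. The function $\mu$ is a local equation of $\Pi$. The smooth germ $\lambda^2=4\mu$ parametrizes curves with a tacnode or with a singularity outside $A[2]$, so it is the germ of $\K$. The two intersection multiplicities now give (3).
\end{proof}

The quotient $C/G$ is a line. The map $C\to C/G$ has three branch points $t_1,t_2,t_3$, where $t_i$ is given by $z_i=0$. Let $t_4$ be the image of $P$.

\section{Construction}
\subsection{The surfaces and their invariants}
We first choose a map $\PP^1\to C/G$ of degree $n$ with all ramification indices at most 2. We require exactly $m$ unramified points over $\{t_1,t_2,t_3\}$ and exactly $k$ ramified points over $t_4$.

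To obtain it, assign to $t_1,t_2$ the permutation $x\mapsto-x$ of $\mathbb Z_n$, and to $t_3,t_4$ the permutation $x\mapsto1-x$. These have product 1 and generate a transitive group. Their numbers of fixed points are $(1,1,1,1)$ for $n$ odd and $(2,2,0,0)$ for $n$ even, so they define a cover of genus 0. We may now detach any of their transpositions and assign them to new branch points. The cover stays connected and of genus 0, and all the required pairs $(m,k)$ arise.

Let $B$ be the normalization of $\PP^1\times_{C/G}C$. It is a $G$-cover of $\PP^1$ branched at $m$ points. It is connected, because there are branch points over both $t_1$ and $t_2$. Hence $g(B)=m-3$. The projection $\psi\colon B\to C$ has degree $n$, so $\mathcal L=\psi^*\OO_C(1)$ has degree $2n$. Put
\[
\wt X=\Big\{(x,s)\in A\times B:\ \sum z_i(\psi(s))\,\theta_i(x)=0\Big\}\in|2\Theta\boxtimes\mathcal L|.
\]
The group $G$ acts freely on $\wt X$. Let $X_0=\wt X/G$, let $X$ be its minimal resolution, and let $h\colon X\to\PP^1$ be the induced fibration. The involution $(-1,\mathrm{id})$ induces an involution $\sigma$ of $X$. Adjunction on $A\times B$ gives
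\[
K_{X_0}^2=\tfrac14\big(24\cdot2n+16(2m-8)\big)=12n+8m-32,\qquad \chi(\OO_{X_0})=2n+m-4.
\]

The general fibre of $X_0$ is smooth. The fibres not over $t_4$ are at worst nodal, so $X_0$ has only rational double points on them. By Lemma \ref{conic}, each unramified point over $t_4$ gives an $A_3$ singularity. Each ramified point gives a singularity
\[
y^2=x^4+\lambda_1s^2x^2+\mu_2s^4+\cdots,\qquad \mu_2(\lambda_1^2-4\mu_2)\ne0,
\]
which is simple elliptic of degree 2. Its resolution lowers $K^2$ by 2 and $\chi$ by 1, and its adjoint ideal is the maximal ideal. Therefore
\begin{equation}\label{inv}
K_X^2=12n+8m-2k-32,\qquad\chi(\OO_X)=2n+m-k-4.
\end{equation}
Each of the corresponding $k$ \emph{special} fibres of $h$ is a chain $\Theta_a+E+\Theta_{-a}$. Here $E$ is the elliptic curve $y^2=x^4+\lambda_1s^2x^2+\mu_2s^4$ in $\PP(1,2,1)$. The involution $\sigma$ exchanges the two ends and acts freely on $E$.

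\subsection{The canonical map and its base points}
Pushing the adjunction sequence forward to $B$ gives
\[
0\to\omega_B\to H^0(2\Theta)\otimes\mathcal L\otimes\omega_B\to \mathrm{pr}_*\omega_{\wt X}\to H^1(\OO_A)\otimes\omega_B\to0 .
\]
The involution acts trivially on the first two terms and by $-1$ on the last. Write $h_*\omega_X=\E\oplus\E^-$ accordingly. At an elliptic singularity the dualizing sheaf has a $\sigma$-invariant generator, so anti-invariant sections vanish there. Taking $G$-invariants, we get $\E^-=\omega_{\PP^1}^{\oplus2}$. In particular $\sigma$ acts trivially on $H^0(K_X)$.

The bundle $\E$ is the $G$-invariant direct image of $\mathcal V\otimes\omega_B$, where
\[
\mathcal V\subset (H^0(2\Theta)\otimes\mathcal L)/\OO_B=\psi^*T_{\PP^2}\oplus\mathcal L
\]
is defined by vanishing at the $4k$ elliptic singularities of $\wt X$. Each of these conditions is nontrivial on $\psi^*T_{\PP^2}$, and $T_{\PP^2}|_C\cong\OO_{\PP^1}(3)^{\oplus2}$. So $\mathcal V$ is an extension of $\mathcal L$ by a rank 2 bundle that contains a direct sum of two line bundles of degree $3n-4k\ge n>4$. Since $B\to\PP^1$ has degree 4, it follows that $H^1(\E(-1))=0$.

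Thus $\E$ is globally generated and $H^1(\E)=0$. Hence $q(X)=h^1(\E^-)=2$, and (\ref{inv}) gives $p_g(X)=2n+m-k-3>3$. As $\E$ has rank 3, its sections map $\PP(\E)$ birationally onto a scroll. The general fibre of $X/\sigma\to\PP^1$ is a smooth plane section of $A/\pm1$, so it is not hyperelliptic. The canonical map of $X/\sigma$ is therefore birational, and that of $X$ has degree 2 onto a canonical surface.

Since $\E$ is globally generated, we can compute the base scheme with local sections of $\E$. There are three cases.

(a) Suppose that the fibre is not special and that $B\to\PP^1$ is unramified there. There is no base point, because $|2\Theta|$ is free.

(b) Suppose that $B\to\PP^1$ is ramified, say at a point where $z_1=0$. Its stabilizer changes the signs of $\theta_2$, $\theta_3$ and a local coordinate $s$ on $B$. So the residues of $\theta_i\,dx\wedge dy\wedge ds/\sum z_j\theta_j$ are invariant for $i=0,1$, where $dx\wedge dy$ is the 2-form of $A$. A base point would satisfy $\theta_0=\theta_1=z_2\theta_2+z_3\theta_3=0$. Its image in $A/\pm1$ would be a smooth point, with tangent plane $z_2\theta_2+z_3\theta_3=0$ by (\ref{hudson}). Then $\psi(s)\in\K$, contrary to Lemma \ref{conic}(1).

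(c) A special fibre of $X/\sigma$ is the union of smooth curves of genus 2 and 1 meeting transversally at one point. The base scheme of its canonical system is that reduced point. It gives two simple base points on $X$.

So the base scheme of $|K_X|$ consists of $2k$ simple points. In particular $X$ is minimal and $\deg\Sigma=(K_X^2-2k)/2$. This proves Theorem \ref{exist}.\qed

\section{Canonical surfaces of small degree}
In this section $Y$ is a minimal surface of general type with birational canonical map, and $d$ is the degree of its canonical image. Put $V=H^0(K_Y)$ and $p=\dim V$. Recall that $3p-7\le d\le K_Y^2\le 9(p+1)$ (see \cite[Section 2]{MP}). We need a statement of the kind conjectured by M. Reid \cite[(0.0)]{Re}, and we include a proof.

\begin{Proposition}\label{pencil}
Let $\varepsilon>0$. If $d\le(4-\varepsilon)p$ and $p$ is large in terms of $\varepsilon$, then $Y$ has a fibration whose genus is bounded in terms of $\varepsilon$.
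\end{Proposition}

\begin{Lemma}\label{jets}
Fix $r\ge1$ and let $p$ be large in terms of $r$. Suppose that a subspace $U\subset V$ of dimension at least $p/r$ does not generate the $r$-jets at a general point. Then $Y$ has a fibration of genus at most $10r^2+1$.
\end{Lemma}

\begin{proof}
The leading forms of the sections of $U$ at a general point $y$ are stable under partial derivatives, as one sees by differentiating with respect to $y$. So their annihilator is a homogeneous ideal in two variables, and it contains a nonzero form of degree at most $r$. Hence there are at most $r$ independent leading forms in each degree, and some canonical divisor has multiplicity at least $p/(2r^2)$ at $y$.

As $K_Y^2\le10p$, one of its components $D$ satisfies $K_YD\le20r^2\mu$, where $\mu=\operatorname{mult}_yD\ge1$. For $y$ very general, $(D,y)$ moves in a nontrivial family with the same multiplicity, so $D^2\ge\mu(\mu-1)$ by \cite[Section 1]{EL}. The index theorem gives $K_Y^2D^2\le(20r^2\mu)^2$. For large $p$ this forces $\mu=1$ and $D^2=0$. Thus $D$ is a fibre of a fibration.
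\end{proof}

\begin{proof}[Proof of Proposition \ref{pencil}]
Fix a large $r\equiv1\pmod4$, and suppose that there is no fibration as in Lemma \ref{jets}. Let $s$ be maximal with $s\binom{r+2}2\le(1-\frac1r)p$. Applying the lemma repeatedly, we find general points $y_1,\dots,y_s$ at which $V$ generates the $r$-jets simultaneously. The number $N=\binom{r+1}2$ is odd. After lowering $s$ by one if necessary, we may write
\[
l=sN\ge(1-\tfrac3r)p-2N,\qquad p-l=2a+2,\qquad 2a+1\ge r.
\]
Put $\beta=\binom{2a}a$. We estimate the dimension of a space of Koszul cycles in two ways.

\smallskip
\emph{Step 1: a lower bound.} This is a rank count in the spirit of the Koszul flattenings of \cite{LO}. Let $W\subset V$ be the space of sections vanishing on a general set $D$ of $l$ points, and let $P=\langle w_1,w_2\rangle\subset W$ be a general pencil. Then $P$ is a general pencil in $V$. Outside the base locus it cuts a set $\Gamma\supset D$ of $d$ reduced points. Any $p-2$ of these impose independent conditions on $V$, by the general position theorem \cite[III.1]{ACGH}.

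Trivialize $K_Y$ at the points of $\Gamma$. Apply the residue theorem to the form $v_1(v_2/w_1)(v_3/w_2)$ on a model where the moving part of $|K_Y|$ is free. This gives constants $c_y\neq0$ with
\begin{equation}\label{CB}
\sum_{y\in\Gamma}c_y\,v_1(y)v_2(y)v_3(y)=0\qquad\text{for all }v_1,v_2,v_3\in V.
\end{equation}

Let $\ol V=V/P$ and $\ol W=W/P$, so that $\dim\ol W=2a$. Let $\iota_y$ be the contraction of $\bigwedge\ol W$ by evaluation at $y\in\Gamma$. It is zero exactly when $y\in D$. Put
\[
Z_i=\{z\in\textstyle\bigwedge^i\ol W\otimes\ol V:\ \iota_yz(y)=0\text{ for all }y\in\Gamma\}.
\]
The bilinear form $\sum c_y\,\iota_yz(y)\wedge z'(y)$ on $(\bigwedge^a\ol W)^\Gamma\times(\bigwedge^{a+1}\ol W)^\Gamma$ has rank $(d-l)\beta/2$. Its kernel on each side is the kernel of the $\iota_y$. By (\ref{CB}) it vanishes on elements with coefficients in $\ol V$. Hence
\[
\big((p-2)\beta-\dim Z_a\big)+\big((p-2)\tfrac a{a+1}\beta-\dim Z_{a+1}\big)\le(d-l)\beta/2.
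\]

We also have $(a+1)\dim Z_{a+1}\le a\dim Z_a$. To see this, choose Hermitian metrics. Let $\pi$ be the orthogonal projector onto $Z_{a+1}$, and let $\iota_1,\dots,\iota_{2a}$ be the contractions by an orthonormal basis of $\ol W^*$. The positive semidefinite operator $\sum\iota_j\pi\iota_j^*$ has image in $Z_a$ and trace $(a+1)\dim Z_{a+1}$. It is bounded above by $\sum\iota_j\iota_j^*=a\cdot\mathrm{id}$, which proves the claim. Therefore
\begin{equation}\label{lower}
\dim Z_a\ge\beta\Big(p-2-(d-l)\big(\tfrac14+\tfrac1{8a+4}\big)\Big).
\end{equation}

Moreover, $z\wedge z'$ vanishes on $\Gamma$ for all $z,z'\in Z_a$. At $y\notin D$ this holds because $z(y)$ and $z'(y)$ lie in $\bigwedge^a$ of a hyperplane of $\ol W$. At $y\in D$ it then follows from (\ref{CB}), after multiplying by a section that vanishes on $D\setminus\{y\}$ but not at $y$.

\smallskip
\emph{Step 2: specialization.} The Hilbert scheme of points on $Y$ is irreducible \cite{Fo}. So we can specialize $D$ to the scheme defined by $\prod\mathfrak m_{y_i}^r$. At the same time we specialize $P$ to a pencil whose leading forms at each $y_i$ are coprime of degree $r$. We keep the notation $W,P$ for the limits, and let $Z\subset\bigwedge^a\ol W\otimes\ol V$ be the limit of $Z_a$.

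Near $y_i$ the zero schemes of the pencils form a flat family. Hence, in $\bigwedge\ol W\otimes\OO_{y_i}/(P)$, the elements of $Z$ are Koszul cycles and their pairwise products vanish.

Fix $i$, put $S=\CC[u,v]$, and let $R=S/(g_1,g_2)$ be the associated graded ring of $\OO_{y_i}/(P)$. Here $g_1,g_2$ are the leading forms of $w_1,w_2$. Let $M\subset\bigwedge^a\ol W\otimes R$ be the submodule generated by the leading forms of degree less than $r$ of elements of $Z$. It consists of cycles, and $M\wedge M=0$. The pairing $R_{r-1}\times R_{r-1}\to R_{2r-2}\cong\CC$ is perfect, so
\begin{equation}\label{iso}
\dim M_{r-1}\le r\beta/2.
\end{equation}

\smallskip
\emph{Step 3: an upper bound.} Since $g_1,g_2$ is a regular sequence, the Koszul complex over $S$ of the surjection $W\to S_r$ is quasi-isomorphic to that of $\ol W$ over $R$. There are no boundaries with coefficients of degree less than $r$. So in these degrees we may regard $M$ as a submodule of the module of cycles over $S$. That module is
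\[
\bigoplus_jH^0\Big(\PP^1,\textstyle\bigwedge^a\big(\OO(-1)^{\oplus r}\oplus\OO^{\oplus(2a+1-r)}\big)(j)\Big).
\]
It is free on $\binom{2a+1}a\le2\beta$ generators $e_\alpha$. Their degrees $j_\alpha$ follow a hypergeometric distribution with mean $ra/(2a+1)$ and variance at most $r/4$. Thus $\sum|j_\alpha-r/2|\le2\beta\sqrt r$.

Replace $M$ by an initial module $\bigoplus I_\alpha e_\alpha$, which has the same Hilbert function. Let $u_\alpha\le r$ be the dimension of $I_\alpha e_\alpha$ in degree $r-1$. For a homogeneous ideal $I\subset S$, the ratio $\dim I_j/(j+1)$ is nondecreasing in $j$. Together with (\ref{iso}), this gives
\[
\sum_{j<r}\dim M_j\le\sum_\alpha\frac{r-j_\alpha+1}2\,u_\alpha\le\frac{r+2}4\cdot\frac{r\beta}2+r^{3/2}\beta\le\beta N\Big(\frac14+\frac3{\sqrt r}\Big).
\]
The elements of $Z$ that vanish to order $r$ at all the $y_i$ lie in $\bigwedge^a\ol W\otimes\ol W$. Therefore
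\[
\dim Z_a=\dim Z\le\beta\Big(2a+\frac l4+\frac{3l}{\sqrt r}\Big).
\]
Compare this with (\ref{lower}), using $p-2-2a=l$ and $d\le4p$. We get
\[
d\ge4l-\frac{16p}{\sqrt r}\ge\Big(4-\frac{12}r-\frac{16}{\sqrt r}\Big)p-8N.
\]
This contradicts $d\le(4-\varepsilon)p$ when $r$, and then $p$, are large enough.
\end{proof}

\section{The number of base points}
\subsection{The quotient surface}
Let $X$ be as in Theorem \ref{bound}, with covering involution $\sigma$. Put $p=p_g(X)$ and $d=\deg\Sigma$. Superscripts $\pm$ denote eigenspaces of $\sigma$.

All holomorphic 2-forms are invariant, so a fixed curve of $\sigma$ would lie in the base locus. Hence $\sigma$ has a finite number $\kappa$ of fixed points. Let $Y$ be the minimal resolution of $X/\sigma$, with exceptional $(-2)$-curves $N_1,\dots,N_\kappa$. Their sum is divisible by 2 in $\operatorname{Pic}Y$. The surface $Y$ is minimal, it has birational canonical map, and $K_X^2=2K_Y^2$. Only the $N_i$ can be fixed components of $|K_Y|$.

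Put $Y^\circ=Y\setminus\bigcup N_i$ and $q^-=q(X)-q(Y)$. The holomorphic Lefschetz formula gives $\kappa=4\chi(\OO_Y)+4q^-$. Noether's formula then gives $K_Y^2=4\chi(\OO_Y)-8q^--e(Y^\circ)$. Since $e(Y^\circ)=h^2(X,\CC)^--4q^-$, we obtain
\begin{equation}\label{top}
K_Y^2\le4p+4-e(Y^\circ),\qquad 2d+b\le K_X^2\le8p+8.
\end{equation}

For a divisor $D$ on $Y$, let $\wt D$ be the pullback to $X$ of its image in $X/\sigma$. Every invariant divisor on $X$ is of this form. Let $\nu(\wt D)$ be the number of indices $i$ with $DN_i$ odd. It is the number of fixed points at which $\wt D$ has odd multiplicity. We have
\begin{equation}\label{lef}
\wt D^2=2D^2+\sum(DN_i)^2,\qquad\chi(\OO_{\wt D})^-=-\tfrac14\big(K_X\wt D+\wt D^2+\nu(\wt D)\big).
\end{equation}
The second formula, for $\wt D$ effective, follows from the Lefschetz formula for $\OO_X$ and $\OO_X(-\wt D)$. The first shows that $\wt D^2$ is always even.

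\begin{Proposition}\label{fibred}
If $Y$ has a fibration $f\colon Y\to B$ of genus $g$, then
\[
6p+2b-O(1)\le K_X^2\le8p-b+O(1).
\]
\end{Proposition}

Here and in the proof, $O(1)$ denotes a quantity bounded in terms of $g$. We may assume that $K_Y^2$ is large in terms of $g$.

\subsection{Reductions}\label{red}
The general fibre $F$ of $f$ is not hyperelliptic, so $g\ge3$. If $N_iF>0$, the index theorem for $N_i+2F$ bounds $K_Y^2$. So we may assume that all $N_i$ lie in fibres. Then $f$ induces a morphism $h\colon X\to B$. We write $h_*\omega_X=\E\oplus\E^-$, where $\E=f_*\omega_Y$ and $H^0(\E^-)=0$. We shall use Fujita's theorem that the direct image of the relative dualizing sheaf of a fibration is nef \cite{Fu}.

\smallskip
\emph{We may assume that $h$ has connected fibres.} Otherwise $h$ factors as a genus $g$ fibration $h'\colon X\to B'$ followed by a double cover $B'\to B$. Let $\mathcal V=h'_*\omega_{X/B'}$ and $\lambda=\deg\mathcal V\ge0$. The Lefschetz formula on $B'$ gives
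\[
0\ge\chi(\E^-)=\tfrac12\lambda+g\,(g(B)-1)+\tfrac12\sum_y\dim\mathcal V_y^+,
\]
where $y$ runs over the ramification points. So $g(B)\le1$, $\lambda\le2g$, and $\mathcal V_y^+=0$ for all but at most $2g$ of these points. If $\mathcal V_y^+=0$, the fibre over $y$ is singular or hyperelliptic.

By Noether's formula, both $K_{X/B'}^2$ and the number of singular fibres are at most $12\lambda$. The map $\Sym^2\mathcal V\to h'_*\omega_{X/B'}^2$ is generically onto and has nef image. So its cokernel has length at most $K^2_{X/B'}+\lambda$, which bounds the number of hyperelliptic fibres. Thus $g(B')$ is bounded, and so is $K_X^2$.

\smallskip
Now $\E^-$ has rank $g-1$, and $\chi(\E^-)\le0$ gives
\begin{equation}\label{prym}
g(B)\le1,\qquad\deg(\E^-\otimes\omega_B^{-1})\le g-1.
\end{equation}

\emph{We may assume that $H^0(K_Y)\to H^0(K_F)$ is onto for general $F$.} Suppose that its rank $\rho$ is at most $g-1$. The image is base point free and birational, so $\rho\ge3$. We follow Xiao's method \cite{Xi}.

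For $1\le j\le\rho$, let $t_j$ be the largest $t$ such that $H^0(K_Y-tF)\to H^0(K_F)$ has rank at least $j$. Put $t_{\rho+1}=0$ and $n_j=t_j-t_{j+1}$. Then $p\le\sum jn_j+\rho$. Let $M_j$ be the moving part of $|K_Y-t_jF|$, on a model where all of these are free. Let $d_j\le M_jF$ be the degree of the moving part of the series cut on $F$. Clifford's theorem gives $d_j\ge2j-1$ for $2\le j\le\rho$. Also $d_\rho=d_{\rho+1}=2g-2\ge2\rho$.

As $|tF|$ is free for $t\ge2$, we have $M_j^2-M_i^2\ge(t_i-t_j-1)(d_i+d_j)$ for $i<j$. Summing along all indices, and then along $1<\rho<\rho+1$, gives
\begin{align}
d&\ge\sum_{j=1}^\rho(d_j+d_{j+1})n_j-O(1),\label{X1}\\
d&\ge2\rho\,(n_1+\dots+n_{\rho-1})+4\rho\,n_\rho-O(1).\label{X2}
\end{align}
If $d_2\ge4$, the coefficient of each $n_j$ in (\ref{X1}) is at least $4j$.

Let $d_2=3$. We claim that $d_j+d_{j+1}\ge4j+1$ for $\rho/2<j<\rho$. This is clear for $j=\rho-1$. For the other $j$ we have $3\le j\le g-3$. A base point free $g^{j-1}_{2j-1}$ would be birational, since its degree is odd and less than $3(j-1)$. By Castelnuovo's bound, either $g\le j+2$ or $F$ would be a smooth plane quintic. The latter is not trigonal, so $d_j\ge2j$ and the claim follows. Now average (\ref{X1}) and (\ref{X2}), giving (\ref{X2}) the weight $1/(2\rho-3)$. Again each $n_j$ has coefficient at least $4j$.

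In both cases $d\ge4p-O(1)$. By (\ref{top}), $b=O(1)$ and $K_X^2=8p+O(1)$, so Proposition \ref{fibred} holds.

\smallskip
We may therefore assume that the subsheaf $\E'\subset\E$ generated by global sections has rank $g$. Since $\chi(\E)\le p$ and $\chi(\E')\ge p-g$, its colength is at most $g$.

\subsection{Base points on a fibre}
Let $F$ now be any fibre of $f$. Write the corresponding fibre of $h$ as $\wt F=\mu\Phi$, with $\Phi$ indivisible. We use Zariski's lemma, the 1-connectedness of indivisible fibres, and the equality $h^0(\OO_{j\Phi})=1$ for $1\le j\le\mu$ (see \cite[II.12, III.8, III.11]{BHPV}).

Call an invariant effective divisor $D$ \emph{$\sigma$-connected} if $D_1D_2>0$ whenever $D=D_1+D_2$ with $D_1,D_2>0$ invariant. Since invariant divisors have even square, every invariant effective $D\le\Phi$ with $D^2=-2$ is $\sigma$-connected.

On a $\sigma$-connected $D$, consider a linearized line bundle of degree 0 on each component. A nonzero eigensection vanishes nowhere. This is Ramanujam's argument: if the largest subcurve $D_1$ on which the section vanishes were nonzero, we would have $D_1(D-D_1)\le0$. So each eigenspace has dimension at most 1. We say that $D$ is \emph{split} if $h^0(\OO_D)^-=1$. In that case $D$ is disconnected, and $\sigma$ preserves none of its components and fixes none of its points.

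Call $F$ \emph{good} if $h^1(\OO_{\wt F-D})^-=g-1$ for every invariant $D\ge0$ with $2D\le\wt F$. By duality, this means that all anti-invariant sections of $\omega_{\wt F}$ vanish on such a $D$.

\begin{Lemma}\label{few}
At most $2g-2$ fibres are not good.
\end{Lemma}

\begin{proof}
Make a double base change $t=s^2$ branched at these fibres, and at one more point if parity requires it. The anti-invariant direct image of the new relative dualizing sheaf is a nef subsheaf of the pullback of $\E^-\otimes\omega_B^{-1}$. A local 2-form $\alpha$ gives a section of this subsheaf only if $\alpha/s$ is regular. This requires $\alpha$ to vanish on $\lfloor\wt F/2\rfloor$. So the inclusion is strict at every fibre that is not good, and (\ref{prym}) gives the bound.
\end{proof}

A \emph{separating node} of $F$ is the common point of two curves $A_1,A_2$ without common components such that $F=A_1+A_2$ and $A_1A_2=1$.

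\begin{Lemma}\label{shape}
Let $F$ be good. Then $|\omega_F|$ has a finite number $k$ of base points, none of them on a $(-2)$-curve. If $k>0$, one of the following holds:
\begin{enumerate}
\item[(a)] $\mu=1$ and the base points are separating nodes;
\item[(b)] $\mu=2$, $\nu(\Phi)=2g-2$ and $k=1$. The base point lies on a curve $Z$ with $K_YZ=1$, $\wt Z\le\Phi$, $\wt Z^2=-2$ and $\nu(\wt Z)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $1\le j\le\mu/2$, goodness and (\ref{lef}) give $\nu((\mu-j)\Phi)=4j(g-1)/\mu$. So $\mu-j$ is odd for all these $j$. Hence either $\mu=1$, or $\mu=2$ and $\nu(\Phi)=2g-2$. In both cases $F$ is not a multiple fibre, so it is 1-connected. Moreover,
\begin{equation}\label{orth}
\text{if $D$ is supported on $F$ and $D^2=-1$, then $DN_i=0$ for all $i$.}
\end{equation}
Otherwise (\ref{lef}) gives $\wt D^2=0$ and $\nu(\wt D)=2$. Then $\wt D$ is a multiple of $\Phi$, but such multiples have $\nu\in\{0,2g-2\}$.

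Suppose that $N_i$ is a fixed component of $|\omega_F|$. Then $h^0(\OO_{F-N_i})\ge2$, so $F-N_i=A_1+A_2$ with $A_1,A_2>0$ and $A_1A_2\le0$. The two numbers $-A_j^2=A_1A_2+A_jN_i$ are positive and have sum at most 2. So $A_1^2=-1$ and $A_1N_i=1$, contrary to (\ref{orth}). Thus $|\omega_F|$ has no fixed component, and therefore no base point on a $(-2)$-curve.

Let $y$ be a base point. If $F$ were smooth at $y$, then $h^0(\OO_F(y))=2$. So $y$ would be linearly equivalent to the general point of its component, and that component would be fixed. Hence $F$ is singular at $y$, and we can use Bombieri's argument \cite{Bo}. Let $\pi$ be the blow-up of $y$, with exceptional curve $E$, and put $F'=\pi^*F-2E$. We have $H^0(\omega_{F'+E})=H^0(\omega_F)$ and an exact sequence
\begin{equation}\label{blow}
0\to\omega_{F'}\to\omega_{F'+E}\to\OO_E\to0.
\end{equation}
It follows that $h^0(\OO_{F'})\ge2$. So $F'$ is a sum of two nonzero effective divisors $\pi^*A_1-jE$ and $\pi^*A_2-(2-j)E$ with $A_1A_2\le j(2-j)$. This forces $j=1$, $A_1A_2=1$ and $y\in A_1\cap A_2$.

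Let $Z$ be the greatest common divisor of $A_1$ and $A_2$. If $Z=0$, then $y$ is a separating node and $\mu=1$.

Let $Z\ne0$. From $0\le(A_1-Z)(A_2-Z)=1+Z^2$ we get $Z^2=-1$ and $y\in Z$. By (\ref{orth}), $\wt Z^2=-2$ and $\nu(\wt Z)=0$. Since $2\wt Z\le\wt F$, goodness and (\ref{lef}) give
\[
h^0(\OO_{\wt F-\wt Z})^-=(K_YZ+1)/2>0.
\]
If $\mu=1$, then $\wt F-\wt Z$ is $\sigma$-connected with connected support, so this is impossible. Thus $\mu=2$. The left side is then at most $h^0(\OO_{\Phi-\wt Z}(-\Phi))^-\le1$, so $K_YZ=1$.

It remains to show that $k=1$ when $\mu=2$. By (\ref{lef}), $h^0(\omega_\Phi)^+=1$ and $h^0(\omega_{\wt Z})^+\ge1$. So the invariant section of $\omega_\Phi$ comes from $\omega_{\wt Z}$. If $Z'$ belongs to a second base point, this section also comes from $\omega_{\wt Z'}$, and hence from the common part of $\wt Z$ and $\wt Z'$. That common part has $h^1(\OO)\ne0$, so it is not supported on $(-2)$-curves. Therefore $Z$ and $Z'$ share their unique component of canonical degree 1. Both base points lie on this component, so they coincide.
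\end{proof}

Put $\epsilon(F)=e(F\cap Y^\circ)+2g-2$. Let $\mathcal G$ be the image of $\Sym^2\E\to f_*\omega_Y^2$, and let $\tau(F)$ be the length of the torsion sheaf $f_*\omega_Y^2/\mathcal G$ at $f(F)$.

\begin{Lemma}\label{local}
Every fibre has $\epsilon(F)\ge0$. A good fibre with $k$ base points has $\epsilon(F)\ge k$ and $\tau(F)\ge2k$.
\end{Lemma}

\begin{proof}
We have $e(F\cap Y^\circ)=h^2(\wt F,\CC)^--h^1(\wt F,\CC)^-$. Let $\gamma$ be the dimension of the space of anti-invariant 1-forms on the normalization of $\wt F_{\rm red}$. Then $h^1(\wt F,\CC)^-=2\gamma+\gamma'$, where $\gamma'$ comes from the dual graph and $\gamma+\gamma'\le h^1(\OO_{\wt F})^-=g-1$. Hence
\begin{equation}\label{eps}
\epsilon(F)\ge h^2(\wt F,\CC)^-+(g-1-\gamma)\ge0.
\end{equation}

Now let $F$ be good with $k>0$. In case (a) of Lemma \ref{shape}, the base points cut $F$ into a tree of blocks $A_0,\dots,A_k$, and we put $D_i=\wt A_i$. A decomposition of a block extends to a decomposition of the fibre with the same intersection number. So the $A_i$ are 1-connected and the $D_i$ are $\sigma$-connected. In case (b), put $D_0=\wt Z$ and $D_1=\Phi-\wt Z$. These are $\sigma$-connected too, and $D_1$ is not split because it contains fixed points.

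In both cases $\sum D_i=\Phi$, $\sum D_i^2=-4k$ and $\sum\nu(D_i)=\nu(\Phi)$. If $s$ of the $D_i$ are split, then $s\le h^2(\wt F,\CC)^-$. By (\ref{lef}),
\[
\gamma\le\sum h^1(\OO_{D_i})^-=g-1-k+s.
\]
So (\ref{eps}) gives $\epsilon(F)\ge k$.

We turn to $\tau(F)$. Let $t$ be a local equation of $F$. In case (a) we have $H^0(\omega_F)=\bigoplus H^0(\omega_{A_i})$. No summand is zero, since there is no fixed component. Thus $k\le g-1$ in both cases.

Suppose first that $k<g-1$. Blow up all $k$ points, with total exceptional divisor $E$, and put $F'=\pi^*F-2E$. Then $\omega_{F'}=(\pi^*K_Y-E)|_{F'}$ has degree $2(g-1-k)>0$, and (\ref{blow}) gives $h^0(\OO_{F'})\le k+1$. By Lemma \ref{shape}, a general section of $\omega_{F'}$ vanishes on no component of $F'$. Multiplication by it embeds $H^0(\omega_{F'}^{-1})$ in $H^0(\OO_{F'})$, and the image does not contain 1. So
\[
h^0(\omega_{F'}^2)=3(g-1-k)+h^0(\omega_{F'}^{-1})\le3g-3-2k.
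\]
The image of $\mathcal G$ in $H^0(\omega_F^2)$ embeds in $H^0(\omega_{F'}^2)$. Hence $\tau(F)\ge2k$.

Suppose now that $k=g-1\ge2$. We are in case (a), and every block has arithmetic genus 1. Choose a local basis $\alpha_0,\dots,\alpha_k$ of $\E$ such that $\alpha_i|_F$ generates $H^0(\omega_{A_i})$. Let $D$ be a connected component of the union of the blocks disjoint from $A_i$. It meets the rest of $F$ in a single point $y$. So $\alpha_i/t$ restricts to an element of $H^0(\omega_D(y))=H^0(\omega_D)$, which extends by zero to $F$. Subtracting $t$ times lifts of these extensions, we may assume that $\alpha_i$ vanishes on $2A_j$ whenever $A_i\cap A_j=\emptyset$.

Then $\alpha_i\alpha_j$ is divisible by $t$ for $i\ne j$, and by $t^2$ unless $A_i,A_j$ is one of the $k$ adjacent pairs. Modulo $t^2$, the sheaf $f_*\omega_Y^2$ has length $6g-6$, and the image of $\mathcal G$ has length at most $2g+k$. So $\tau(F)\ge3k-2\ge2k$.
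\end{proof}

\subsection{Proofs of the bounds}
\begin{proof}[Proof of Proposition \ref{fibred}]
Let $k$ now be the total number of base points of the systems $|\omega_F|$ on the good fibres. A fibre of $h$ contains at most $4g-4$ base points of $|K_X|$. By Lemma \ref{few} and the bound on $\E/\E'$ in Section \ref{red}, we have $b\le2k+O(1)$.

Lemma \ref{local} gives
\[
e(Y^\circ)=(2-2g)\,e(B)+\sum_F\epsilon(F)\ge k-O(1).
\]
By (\ref{top}), $K_X^2=2K_Y^2\le8p-b+O(1)$.

A general codimension 2 linear section of $\Sigma$ consists of $d\ge3p-7$ points in general position in $\PP^{p-3}$. They impose at least $2p-5$ conditions on quadrics. Hence the image of $\Sym^2H^0(K_Y)$ in $H^0(\mathcal G)$ has dimension at least $p+(p-1)+(2p-5)=4p-6$. Since $\mathcal G$ is generically globally generated and $g(B)\le1$, we have $h^1(\mathcal G)\le3g-3$. By Lemma \ref{local},
\[
4p-O(1)\le\chi(\mathcal G)=K_Y^2+\chi(\OO_Y)-\sum_F\tau(F)\le K_Y^2+p+1-2k.
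\]
Thus $K_X^2\ge6p+2b-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The inequality $K_X^2\le8p+8$ is part of (\ref{top}). It also allows us to assume that $p$ is large.

If $d\le\frac{11}3p$, Propositions \ref{pencil} and \ref{fibred} apply with absolute constants. The two inequalities of Proposition \ref{fibred} give (2) and (1). If $d>\frac{11}3p$, then (\ref{top}) gives $b\le\frac23p+8$ and $K_X^2-2b\ge2d-b\ge6p-8$.

Finally, let $b\ge\varepsilon p$. For large $p$, (\ref{top}) gives $d\le(4-\varepsilon/3)p$. The same two propositions now give (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $p_g=3l+1+j$ with $l\ge3$ and $0\le j\le2$. Theorem \ref{exist} with $(n,m,k)=(2l,4,l-j)$ gives $b\ge\frac23p_g-6$. Together with Theorem \ref{bound}(1), this proves (1).

By Theorem \ref{bound}, every limit lies in the triangle. Let $n\to\infty$ in Theorem \ref{exist}, with $(m/n,k/n)\to(x,y)\in[0,3]\times[0,\frac12]$. The limit is
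\[
\Big(\frac{12+8x-2y}{2+x-y},\ \frac{2y}{2+x-y}\Big),
\]
and these points fill the quadrilateral. The remaining vertex $(8,0)$ is given by the base point free surfaces with $K^2=8p_g-24$ of \cite[Theorem 2]{Bin}.
\end{proof}

\end{document}
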